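\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{Atheorem}{Theorem}
\renewcommand{\theAtheorem}{\Alph{Atheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\M}{\mathcal{M}_2}
\newcommand{\Co}{\mathcal{C}_0}
\newcommand{\Gl}{G(\lambda)}
\newcommand{\aid}{\mathfrak{a}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pid}{\mathfrak{p}}

\title{Short proofs for limits of metabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Guyot's classification of the two-generated limits of
the groups $\Z[\lambda^{\pm1}]\rtimes\Z$ in the space of marked groups. It rests
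on one estimate for vanishing sums and on lifting points from finite fields.
\end{abstract}

\maketitle

\section{Introduction}

For $\lambda\in\C\setminus\{0\}$, let $\Gl=\Z[\lambda^{\pm1}]\rtimes\Z$, the
generator of $\Z$ acting as multiplication by $\lambda$. An integer $\lambda$
gives a soluble Baumslag--Solitar group and a transcendental one gives
$\Z\wr\Z$. These groups make up the class $\Co$ of two-generated groups
$R\rtimes\Z$ in which $\Z$ acts through a unit of a domain $R$ of characteristic
zero. Guyot \cite{Guy10} determined their limits in the space $\M$ of marked
groups on two generators, extending work of Chapuis \cite{Cha97} on free
metabelian groups. The purpose of this note is to prove his classification more
simply.

We keep his notation. The set of markings of a group $G$ is
$[G]\subset\M$. The minimal polynomial of $\lambda$ over $\Z$ is $P_\lambda$,
with $P_\lambda=0$ for transcendental $\lambda$, and $\Phi_m$ is the $m$-th
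cyclotomic polynomial. Let $M$ be the free metabelian group on $(a,b)$ and let
$L=\Z[x^{\pm1},y^{\pm1}]$. With $x,y$ acting as conjugation by $a,b$, the derived
subgroup $M'$ is the free $L$-module on $c=[a,b]$, by the Magnus embedding
\cite[Corollary 1.10]{Gup87}. We identify $M'$ with $L$ and put $M(\aid)=M/\aid$
for each ideal $\aid\subset L$.

\begin{Atheorem}[Guyot]\label{ThA}
Let $\lambda\in\C\setminus\{0,1\}$. If $\lambda$ is a root of unity of order
$m$, then
$$\overline{[\Gl]}=[\Gl]\cup[M(\Phi_m(x),y-1)].$$
If $\lambda$ is not a root of unity, then
$$\overline{[\Gl]}=[\Gl]\cup\bigcup_{k>0}[M(P_{\lambda^k}(x))]\cup[M].$$
\end{Atheorem}

In the second theorem $\lambda$ varies. By an \emph{irreducible polynomial} we
mean an irreducible element of $L$ whose coefficients are coprime. Put
$W^*(x,y)=W(x^{-1},y^{-1})$. A polynomial $P$ is \emph{reciprocal} if
$(P^*)=(P)$, and an algebraic number $\lambda\neq0$ is reciprocal if $P_\lambda$
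is.

\begin{Atheorem}[Guyot]\label{ThB}
Let $G$ be a two-generated group, with any marking.
\begin{itemize}
\item[$(i)$] $G$ is an accumulation point of $\Co$ if and only if it is
isomorphic to $M$, to $M(P)$ for an irreducible polynomial $P$, or to
$M(\Phi_m(x),y-1)$ with $m\ge2$.
\item[$(ii)$] $G$ is an accumulation point of the groups $\Gl$ with $\lambda$ a
root of unity if and only if it is isomorphic to $M$, to $\Z\wr\Z$, to
$M(\Phi_m(x))$ with $m\ge1$, or to $M(\Phi_m(x),y-1)$ with $m\ge2$.
\item[$(iii)$] $G$ is an accumulation point of the groups $\Gl$ with $\lambda$ a
reciprocal algebraic number if and only if it is isomorphic to a group listed in
$(ii)$ or to $M(P)$ for a reciprocal irreducible polynomial $P$.
\end{itemize}
\end{Atheorem}

The wording of Theorem \ref{ThB} in \cite{Guy10} lets in three degenerate cases
in which it would be false. Constant sequences must be left out of $(ii)$ and
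$(iii)$. The polynomial $P$ cannot be a prime number, since limits of
torsion-free groups are torsion-free. Finally, the Heisenberg group
$M(\Phi_1(x),y-1)$ is not a limit: all marked groups near it are nilpotent of
class exactly two, and no $\Gl$ is. Nothing else has been changed.

Guyot's proofs are the only earlier ones we know of, and we take two ideas from
them: passing from groups to ideals of $L$, and using an absolute value with
$|\lambda|\neq1$. The simplifications are the following.
\begin{itemize}
\item All we need to know about a generating pair is its image in $\Z^2$ and
that its commutator is non-trivial. The classification of generating pairs, the
transitivity theorems of Brunner and Dunwoody, and Hall's maximal condition are
not used.
\item In place of proving algebraic independence in an ultraproduct, we find
two terms of a vanishing sum whose ratio lies in a fixed finite set
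(Lemma \ref{LemSum}). This replaces both the convergence criterion of
\cite[Subsection 3.2]{Guy10}, with its three freeness lemmas, and the use of
Schinzel's results \cite{Sch00} in Theorem \ref{ThB}$(ii)$.
\item We realize $M(P)$ as a limit by lifting a zero of $P$ from a finite field
(Proposition \ref{PropLift}). No theorem on the factorization of lacunary
polynomials is needed.
\end{itemize}
Beyond the structure of $M'$ and basic algebra, Theorem \ref{ThA} then depends
only on Kronecker's theorem, and Theorem \ref{ThB}$(i)$--$(ii)$ only on the
Nullstellensatz.

The ``if'' part of Theorem \ref{ThB}$(iii)$ needs more care, because a
reciprocal polynomial may have no reciprocal irreducible factor (see
\cite{Fil22} for this problem in the case of $P(t,t^n)$). The point is not
addressed in \cite{Guy10}. Our lifting argument settles it, with the help of
Hilbert's irreducibility theorem and the existence of inert primes.

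Section \ref{SecBack} fixes conventions and states the classical facts we use.
Section \ref{SecLimits} contains three lemmas (Subsections \ref{SubIdeals} and
\ref{SubSums}), the proof of Theorem \ref{ThA} (Subsection \ref{SubSingle}) and
that of Theorem \ref{ThB} (Subsection \ref{SubClosure}). Subsection
\ref{SubTame}, on which these proofs do not depend, comments on the other two
theorems in the introduction of \cite{Guy10}.

\section{Notations and background}\label{SecBack}

\subsection{The space of marked groups}\label{SubMarked}
A point of $\M$ is a group $G$ with a generating pair $S$, up to isomorphisms
preserving the pair. A sequence $(G_n,S_n)$ converges to $(G,S)$ if, for each
word $w$, the conditions $w(S_n)=1$ and $w(S)=1$ are equivalent for large $n$.
The metabelian marked groups form a closed subset, which we identify with the
set of normal subgroups of $M$. Convergence of subgroups of $M$, or of ideals of
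$L$, means pointwise convergence of indicator functions.

Being a limit of given groups does not depend on the marking
\cite[Lemma 1]{CGP07}. Indeed, let $(G_n,S_n)\to(G,S)$ and let $T$ be another
generating pair of $G$. Write $T=U(S)$ and $S=V(T)$ with $U,V$ pairs of words.
Then $S_n=V(U(S_n))$ for large $n$, so $U(S_n)$ generates $G_n$, and
$(G_n,U(S_n))\to(G,T)$.

\subsection{Generating pairs}
Let $\sigma:\Gl\to\Z$ be the projection. The \emph{type} of a generating pair
$(g,h)$ is $(k,l)=(\sigma(g),\sigma(h))$ and its \emph{point} is
$z=(\lambda^k,\lambda^l)$. The type is a primitive vector, that is,
$\gcd(k,l)=1$. We note that
\begin{equation}\label{EqOrth}
\text{a non-zero vector of $\Z^2$ is orthogonal to only two primitive vectors.}
\end{equation}

The Nielsen moves, which replace $(g,h)$ by $(h,g)$, $(g^{-1},h)$ or $(gh,h)$,
act on types as generators of $\mathrm{GL}_2(\Z)$. Hence every primitive vector
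is a type. A \emph{change of basis} consists in applying the same moves to all
terms of a sequence of marked groups. It transforms the types by any prescribed
matrix of $\mathrm{GL}_2(\Z)$, and the points by the corresponding monomial map.
It affects neither convergence nor the isomorphism class of the limit.

The same moves give any group $R\rtimes\Z$ of $\Co$ a generating pair $(g,h)$ of
type $(1,0)$. If $\lambda$ is the acting unit, then $R=\Z[\lambda^{\pm1}]h$. As
$\Z[\lambda^{\pm1}]$ embeds in $\C$, the class $\Co$ does consist of the groups
$\Gl$.

\subsection{Rings, polynomials and absolute values}
For $z\in(\C^\times)^2$, let $I(z)=\{W\in L: W(z)=0\}$. By Gauss's lemma,
$\Z[\lambda^{\pm1}]\cong\Z[t^{\pm1}]/(P_\lambda)$. We shall use the following
classical facts, the last two only for the ``if'' part of Theorem
\ref{ThB}$(iii)$.
\begin{itemize}
\item[(F1)] If $\lambda\neq0$ is not a root of unity, then $\Q(\lambda)$ has an
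absolute value with $|\lambda|>1$. For an algebraic integer this is Kronecker's
theorem. For another algebraic number, use a prime at which its valuation is
negative. For a transcendental number, use the degree.
\item[(F2)] An irreducible polynomial divides every element of $L$ with which it
shares infinitely many zeros in $(\C^\times)^2$ (take resultants).
\item[(F3)] Each prime ideal of $L$ is an intersection of maximal ideals, and
these have finite residue fields \cite[Theorem 4.19]{Eis95}.
\item[(F4)] If $Q(s,T)\in\Q(s)[T]$ is irreducible, then $Q(s_0,T)$ is
irreducible over $\Q$ for infinitely many $s_0\in\Q$ \cite[Chapter 9]{Lan83}.
\item[(F5)] In a quadratic extension of number fields, infinitely many primes
are inert \cite[Chapter VIII]{Lan94}.
\end{itemize}

\section{2-generated limits}\label{SecLimits}

Throughout this section, $(G(\lambda_n),S_n)$ is a sequence of marked groups
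with $\lambda_n\ne1$. Its types are $(k_n,l_n)$ and its points are
$$z_n=(u_n,v_n)=(\lambda_n^{k_n},\lambda_n^{l_n}).$$
We use freely that every sequence has a subsequence whose terms are all equal or
pairwise distinct.

\subsection{Convergence of groups and ideals}\label{SubIdeals}
Let $\lambda\neq1$ and let $\pi:M\to\Gl$ be the epimorphism given by a
generating pair with point $z$. Since $\Gl$ is not abelian, $\pi(c)$ is a
non-zero element $d$ of $\Z[\lambda^{\pm1}]$. The map $\pi$ sends $W\in L=M'$ to
$W(z)d$, so
\begin{equation}\label{EqKer}
\ker\pi\cap M'=I(z).
\end{equation}
For transcendental $\lambda$ the abelianization of $\Gl$ is $\Z^2$, whence
$\ker\pi\subset M'$. Taking the type $(0,1)$ we find
$\Z\wr\Z\cong M(x-1)=M(\Phi_1(x))$.

\begin{lemma}\label{LemConst}
Suppose that the types are all equal. If the $P_{\lambda_n}$ are all equal, the
sequence is constant. If they are pairwise distinct, it converges to a marking
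of $\Z\wr\Z$.
\end{lemma}

\begin{proof}
Change basis so that the type is $(1,0)$. Then $S_n=(g_n,h_n)$, where $h_n$ is a
non-zero element of $\Z[\lambda_n^{\pm1}]$. The homomorphism
$$\Z\wr\Z=\Z[x^{\pm1}]\rtimes\Z\longrightarrow G(\lambda_n),\qquad
(W,i)\longmapsto (W(\lambda_n)h_n,0)\,g_n^i,$$
takes the standard pair to $S_n$, and its kernel is the ideal $(P_{\lambda_n})$
of $\Z[x^{\pm1}]$. Both claims follow, since a non-zero $W$ has finitely many
irreducible factors.
\end{proof}

\begin{lemma}\label{LemDist}
Suppose that the types are pairwise distinct.
\begin{itemize}
\item[$(i)$] The sequence converges if and only if the ideals $I(z_n)$ converge.
Its limit is then $M(\aid)$, where $\aid=\lim I(z_n)$.
\item[$(ii)$] If $u_n=u$ is constant and the $v_n$ are pairwise distinct, the
sequence converges to $M(P_u(x))$.
\item[$(iii)$] If $z_n$ is constant, then $\lambda_1$ has finite order $m\ge2$
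and the sequence converges to a marking of $M(\Phi_m(x),y-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$: An element of the coset $a^ib^jM'$ is mapped to an element of
$G(\lambda_n)$ which projects to $ik_n+jl_n$. By \eqref{EqOrth}, an element of
$M\setminus M'$ is therefore a relation for at most two values of $n$. The
relations in $M'$ are given by \eqref{EqKer}.

$(ii)$: If $W(u,v_n)=0$ for infinitely many $n$, then $W(u,y)$ is identically
zero, so $P_u(x)$ divides $W$. Conversely, $P_u(x)$ vanishes at every $z_n$.

$(iii)$: Change basis so that $(k_1,l_1)=(1,0)$. Then $z_n=(\lambda_1,1)$ for
all $n$. For an index with $l_n\neq0$, the equations $\lambda_n^{l_n}=1$ and
$\lambda_n^{k_n}=\lambda_1$ show that $\lambda_1$ has finite order $m$. Finally
$I(\lambda_1,1)=(\Phi_m(x),y-1)$.
\end{proof}

\subsection{Vanishing sums}\label{SubSums}
Both estimates in the next proof are of a classical kind. The first is the
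dominant term argument for lacunary polynomials (compare \cite{Len99}). The
second gives a weak form of Mann's theorem \cite{Man65}, which is enough for the
theorem of Ihara, Serre and Tate on torsion points of curves \cite{Lan65}. It
uses the mean trace, a standard tool for sums of roots of unity
\cite{Cas69,MOS20}.

\begin{lemma}\label{LemSum}
Suppose that the $\lambda_n$ are all equal, or are all roots of unity. If a
non-zero $W\in L$ vanishes at $z_n$ for infinitely many $n$, then $u_n$ becomes
constant after passing to a subsequence and changing basis.
\end{lemma}

\begin{proof}
Write $W=\sum c_iw_i$ with distinct monomials $w_i$ and non-zero integers $c_i$.
If $W(z_n)=0$, then for each $j$
\begin{equation}\label{EqSum}
-c_j=\sum_{i\neq j}c_i\rho_{ij},\qquad\text{where }\rho_{ij}=(w_i/w_j)(z_n).
\end{equation}
We claim that some $\rho_{ij}$ with $i\ne j$ lies in a finite set independent of
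$n$.

Suppose that $\lambda_n=\lambda$ is not a root of unity. Take the absolute value
given by (F1) and choose $j$ with $|w_j(z_n)|$ maximal. By \eqref{EqSum}, some
$i\neq j$ satisfies
$$|c_j|\Big/\sum_r|c_r|\le|\rho_{ij}|\le1.$$
Only finitely many powers of $\lambda$ lie in this range.

Suppose that the $\lambda_n$ are roots of unity, fix $j$, and let $d_i$ be the
order of $\rho_{ij}$. The primitive $d$-th roots of unity are $\varphi(d)$ in
number and their sum is $0$ or $\pm1$. Averaging \eqref{EqSum} over the Galois
group of $\Q(\lambda_n)/\Q$ thus gives $1\le\sum_{i\neq j}|c_i|/\varphi(d_i)$,
with the usual absolute value. So some $\varphi(d_i)$ is at most $\sum_r|c_r|$,
and this leaves finitely many values for $\rho_{ij}$.

By the claim, a monomial other than $1$ is constant on a subsequence of $(z_n)$.
It is a power of some $x^\alpha y^\beta$ with $\gcd(\alpha,\beta)=1$, which is
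then constant on a further subsequence. Change basis so that $k_n$ is replaced
by $\alpha k_n+\beta l_n$.
\end{proof}

\subsection{The case of a single element}\label{SubSingle}

\begin{proof}[Proof of Theorem \ref{ThA}]
Let $G$ be the limit of a sequence $(\Gl,S_n)$. If a type occurs infinitely
often, then $G\cong\Gl$ by Lemma \ref{LemConst}. So assume that the types are
pairwise distinct.

If $\lambda$ has order $m$, there are finitely many possible points. We may take
$z_n$ constant, and $G\cong M(\Phi_m(x),y-1)$ by Lemma \ref{LemDist}$(iii)$.

Let $\lambda$ have infinite order, and write $G=M(\aid)$ as in Lemma
\ref{LemDist}$(i)$. If $\aid=0$, then $G=M$. Otherwise Lemma \ref{LemSum} lets
us assume that $\lambda^{k_n}$ is constant, that is, $k_n=k$. The $l_n$ are then
pairwise distinct and coprime to $k$, so $k\ne0$. After inverting the first
generator if necessary, $k>0$. Lemma \ref{LemDist}$(ii)$ gives
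$G\cong M(P_{\lambda^k}(x))$.

By Subsection \ref{SubMarked}, it remains to obtain one marking of each listed
group as a limit. If $\lambda$ has order $m$, the types $(1,mn)$ give
$M(\Phi_m(x),y-1)$. If $\lambda$ has infinite order, the types $(k,kn+1)$ give
$M(P_{\lambda^k}(x))$. In the same case the types $(n,n^2+1)$ give $M$: no
non-trivial combination $\alpha n+\beta(n^2+1)$ is constant on a subsequence, so
$I(z_n)\to0$ by Lemma \ref{LemSum}.
\end{proof}

\subsection{The closure of $\Co$}\label{SubClosure}
To obtain $M(P)$ as a limit we need zeros of $P$ of the form
$(\lambda^k,\lambda^l)$. Over a finite field every zero has this form, because
the multiplicative group is cyclic, and we shall lift such a zero to $\C$. In
the reciprocal case we start from a zero which is conjugate to its inverse.
The following lemma provides one by a standard specialization argument.

\begin{lemma}\label{LemStable}
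Let $P$ be a reciprocal irreducible polynomial and let $H\in L\setminus(P)$.
There is a maximal ideal $\mm=\mm^*$ of $L$ with $P\in\mm$ and $H\notin\mm$.
\end{lemma}

\begin{proof}
The involution $*$ acts on the finitely generated domain $A=(L/(P))[1/HH^*]$,
whose fraction field $K$ has transcendence degree one over $\Q$. One of
$x+x^{-1}$ and $y+y^{-1}$ is transcendental in $K$; call it $s$. Write
$K=\Q(s)[\xi]$ with $\xi\in A$, and let $Q(s,T)$ be the monic minimal polynomial
of $\xi$ over $\Q(s)$. Choose $D\in\Q[s]\setminus\{0\}$ such that $B=\Q[s,1/D]$
contains the coefficients of $Q$ and $B[\xi]$ contains $A$. The ring
$B[\xi]\cong B[T]/(Q)$ is generated by $B$ and $A$, so it is stable under $*$.

By (F4), $E=B[\xi]/(s-s_0)$ is a number field for some $s_0\in\Q$. As $s^*=s$,
the involution descends to an automorphism of $E$ of order at most two. This
automorphism fixes infinitely many primes of $E$, by (F5). Choose one, $\pid$,
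whose local ring contains the image of $A$; this excludes only finitely many.
Let $\mm$ be the kernel of the resulting map $L\to A\to\mathcal O_E/\pid$. It is
maximal because the target is a finite field. It is stable under $*$ and
contains $P$, and it omits $H$, which is a unit of $A$.
\end{proof}

\begin{proposition}\label{PropLift}
For every irreducible polynomial $P$, the group $M(P)$ is a limit of groups
$G(\lambda_n)$ with $\lambda_n\neq1$ algebraic. If $P$ is reciprocal, the
$\lambda_n$ can be taken reciprocal.
\end{proposition}

\begin{proof}
We claim that, given $H\in L\setminus(P)$, for infinitely many primitive vectors
$(k,l)$ there is an algebraic $\lambda\neq0$, reciprocal if $P$ is, such that
\begin{equation}\label{EqLift}
P(\lambda^k,\lambda^l)=0,\qquad H(\lambda^k,\lambda^l)\neq0.
\end{equation}
Granting this, enumerate $L\setminus(P)$ and take for $H$ the product of the
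first $n$ elements. We obtain pairwise distinct types and points with
$I(z_n)\to(P)$. For large $n$ we have $\lambda_n\neq1$, since $(P)$ does not
contain both $x-1$ and $y-1$. Lemma \ref{LemDist}$(i)$ then gives the result.

To prove the claim, use (F3) to choose a maximal ideal $\mm$ containing $P$ and
not $H$. Let $\FF=L/\mm$ have $q$ elements and characteristic $p$. The images of
$x$ and $y$ are positive powers of a generator of $\FF^\times$. Taking out the
greatest common divisor of the exponents, we write them as $\theta^k$ and
$\theta^l$ with $k,l>0$ coprime. This remains true if we add to $l$ any positive
multiple of $k(q-1)$. For all large $l$ in this progression,
$$f(t)=P(t^k,t^l)$$
has the same non-zero coefficients as $P$, by \eqref{EqOrth}. These are coprime,
so $f$ is, up to a unit of $\Z[t^{\pm1}]$, a product of minimal polynomials of
non-zero algebraic numbers. Since $f(\theta)=0$, one of these factors, say
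$P_\lambda$, vanishes at $\theta$. Then $P(\lambda^k,\lambda^l)=0$. Moreover
$\lambda\mapsto\theta$ defines a homomorphism $\Z[\lambda^{\pm1}]\to\FF$ which
sends $H(\lambda^k,\lambda^l)$ to the non-zero class of $H$. This proves
\eqref{EqLift}.

Now let $P$ be reciprocal. We first arrange for $\theta$ to be a simple root of
$f$. We may assume that $P$ lies in $\Z[x,y]$, is prime to $xy$ and, by symmetry,
involves $y$. Then $\partial_yP\notin(P)$, so Lemma \ref{LemStable} lets us
choose $\mm=\mm^*$ omitting $H\,\partial_yP$. In $\FF$ we have
$$\theta f'(\theta)=k\,x\,\partial_xP+l\,y\,\partial_yP.$$
If $p\mid k$, then $p\nmid l$ and this is non-zero. If $p\nmid k$, then $l$ runs
through all residues modulo $p$ along its progression. In either case
$f'(\theta)\neq0$ for infinitely many $l$.

Take such an $l$, large, and $\lambda$ as above. The automorphism of $\FF$
induced by $*$ inverts $\theta^k$ and $\theta^l$, hence inverts $\theta$. So
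$P_\lambda(t)$ and $P_\lambda(t^{-1})$ both vanish at $\theta$. Both divide $f$,
since $f$ is reciprocal. If they were not associates, their product would divide
$f$ and $\theta$ would be a multiple root. Thus $\lambda$ is reciprocal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThB}]
\emph{Necessity.} Let $G$ be the limit of pairwise distinct marked groups
$(G(\lambda_n),S_n)$. As $G(1)=\Z^2$ gives a single point of $\M$, we may assume
$\lambda_n\neq1$. If a type occurs infinitely often, then
$G\cong\Z\wr\Z\cong M(\Phi_1(x))$ by Lemma \ref{LemConst}. So assume that the
types are pairwise distinct. If a point occurs infinitely often, then
$G\cong M(\Phi_m(x),y-1)$ with $m\ge2$ by Lemma \ref{LemDist}$(iii)$. These
groups, and $M$, belong to all three lists.

We are left with pairwise distinct points and $G=M(\aid)$, where
$\aid=\lim I(z_n)\neq0$. Like each $I(z_n)$, the ideal $\aid$ is prime and
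contains no non-zero integer. Hence it contains an irreducible polynomial $P$,
and $\aid=(P)$ by (F2). This gives $(i)$. If the $\lambda_n$ are roots of unity,
Lemma \ref{LemSum} lets us assume that $u_n$ is a constant root of unity, of
order $m$ say. Then $G\cong M(\Phi_m(x))$ by Lemma \ref{LemDist}$(ii)$, which
gives $(ii)$. If the $\lambda_n$ are reciprocal, every $I(z_n)$ is stable under
$*$. So is their limit $(P)$, which gives $(iii)$.

\emph{Sufficiency.} For algebraic $\lambda\neq1$, the abelianization of $\Gl$ is
$\Z\times\Z/P_\lambda(1)\Z$, while that of $M(\aid)$ is $\Z^2$. So it is enough
to obtain each listed group as a limit of groups $\Gl$ with $\lambda\ne1$
algebraic and of the required kind.

Theorem \ref{ThA} does this for $M(\Phi_m(x),y-1)$ with $m\geq2$. For $m\ge1$,
the numbers $\lambda_n=e^{2\pi i/(mn)}$, $n\geq2$, with the types $(n,1)$, give
$M(\Phi_m(x))$ by Lemma \ref{LemDist}$(ii)$. This includes $\Z\wr\Z$. The groups
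$M(\Phi_m(x))$ tend in turn to $M$ as $m\to\infty$, since a non-zero element of
$L$ has finitely many irreducible factors. This proves $(ii)$. Roots of unity
are reciprocal, and Proposition \ref{PropLift} supplies the remaining groups in
$(i)$ and $(iii)$.
\end{proof}

\subsection{Tame subsets}\label{SubTame}
Guyot calls an infinite set $X\subset\C\setminus\{0\}$ \emph{tame} if the
closure of $\bigcup_{\lambda\in X}[\Gl]$ equals
$[\Z\wr\Z]\cup\bigcup_{\lambda\in X}\overline{[\Gl]}$. He deduces his theorem on
universal theories from Theorem \ref{ThA} and the following fact, which also has
a short proof.

\begin{proposition}\label{PropTame}
An infinite set $X$ of non-zero algebraic numbers of bounded degree is tame.
\end{proposition}

\begin{proof}
Since $X$ contains a number of infinite order, Theorem \ref{ThA} and Lemma
\ref{LemConst} reduce us to showing that $I(z_n)\to0$ when the types and the
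polynomials $P_{\lambda_n}$ are pairwise distinct. Let $W\neq0$. For large $n$,
the polynomial $W(t^{k_n},t^{l_n})$ has the same non-zero coefficients as $W$.
If $P_{\lambda_n}$ divides it, then the leading coefficient and the complex
roots of $P_{\lambda_n}$ are bounded in terms of $W$. The degree being bounded,
this happens for finitely many $n$ only.
\end{proof}

\begin{remark}
In \cite{Guy10}, Proposition \ref{PropTame} is derived from a criterion (the
third theorem of the introduction) by which every set without algebraic units
would be tame. That criterion is not correct. For $n\ge2$ let $\lambda_n$ be a
root of the Eisenstein polynomial $t^n-2t-2$, so that $\lambda_n$ is not a unit.
With the types $(1,n)$, the limit is $M(y-2x-2)$, by Lemma \ref{LemDist}$(i)$
and (F2). Tameness of $\{\lambda_n\}$ would make this group isomorphic to some
$M(Q(x))$. But $\aid$ is the annihilator of the derived subgroup of $M(\aid)$ in
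the group ring of the abelianization, so $M(\aid)$ determines $\aid$ up to
$\mathrm{GL}_2(\Z)$. As the three exponent vectors of $y-2x-2$ are not
collinear, there is no such isomorphism.
\end{remark}

\end{document}
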